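\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\bP{\mathbb P}\def\bE{\mathbb E}
\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cL{\mathcal L}\def\cQ{\mathcal Q}
\def\1{\mathbf 1}\def\bn{\mathbf n}\def\be{\mathbf e}
\def\Cap{\mathrm{Cap}}

\begin{document}
\title{\bf Covering probabilities for transient random walks and branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constant factors in the exponent, the probability that the local times of a critical branching random walk on $\Z^d$, $d\ge5$, exceed an arbitrary profile on an arbitrary finite set. The same theorem holds for the simple random walk in $d\ge3$. The exponent is the sum of two explicit terms: an energy with an entropic penalty, and the cost of linking the points of a discrete equilibrium configuration. We also give a necessary and sufficient condition, up to constants, for exponential moments of branching local times. Finally, we show that the capacity bound of Asselah, Schapira and Sousi for the time spent in a collection of balls is sharp above a logarithmic threshold, and we solve the corresponding problem in dimension four.
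\newline MSC 2020 \emph{subject classifications.} Primary 60G50, 60J80; Secondary 60F10, 31C20.
\end{abstract}

\section{Introduction}

In this paper we estimate the probability that a walk on $\Z^d$ visits every site of a given finite set, each a prescribed number of times. We treat two models side by side.

The first is the simple random walk (SRW) in dimension $d\ge3$. The second is the critical branching random walk (BRW), in dimension $d\ge5$ unless stated otherwise. It is indexed by an ordered Bienaym\'e--Galton--Watson tree whose offspring law $\mu$ has mean one, positive variance and a finite exponential moment. Along each edge of the tree it makes an independent uniform nearest neighbour step. Both processes start from the origin. We write $\ell(x)$ for the number of visits to $x$, and $\ell(A)=\sum_{x\in A}\ell(x)$.

Let $P$ be the transition operator of the SRW, $\Delta=P-I$, and $g$ its Green's function. To each model we associate an energy $\cD$, a kernel $G$ and an exponent $\alpha$:
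\[
\begin{array}{llll}
\text{SRW:}&\cD(h)=\langle h,-\Delta h\rangle,&G=g,&\alpha=d-2,\\[2pt]
\text{BRW:}&\cD(h)=\langle \Delta h,\Delta h\rangle,&G=g*g,&\alpha=d-4.
\end{array}
\]
In both cases $G(x)\asymp(1+\|x\|)^{-\alpha}$. Functions $h$ range over the completion of the finitely supported functions with respect to $\cD$, and $\Cap(K)=\min\{\cD(h):h\ge1\text{ on }K\}$.

The probability of \emph{hitting} a distant set is governed by its capacity. For the BRW this follows from work of Zhu~\cite{Zhu}, who introduced the branching capacity, and of Asselah, Schapira and Sousi~\cite{ASS}, who showed that it is comparable to $\Cap$. See~\cite{Au,Sc} for recent counterparts for stable trees and for high-dimensional percolation.

Much less is known about \emph{covering}. For the BRW, a single site was studied by Angel, Hutchcroft and J\'arai~\cite{AHJ}, and a single ball by Asselah and Schapira~\cite{AS2}. For a finite set of centres $\cC$, with $B(\cC,r)=\bigcup_{x\in\cC}B(x,r)$, it is shown in~\cite{ASS} that
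\begin{equation}\label{eq:ASS}
\bP\big(\ell(B(x,r))\ge t\text{ for all }x\in\cC\big)\le2\exp\big(-c\,t\,r^{-d}\,\Cap(B(\cC,r))\big).
\end{equation}
The SRW version~\cite{AS1} is a basic tool in the study of folding. Two questions are raised in~\cite{ASS}. One is to find a corresponding lower bound, and the authors note that its form is unclear even for the SRW. The other is to treat dimension four.

Capacity alone cannot answer the first question, for two reasons. A walk with a large average density on a set still misses some of its sites. Moreover, the walk has to travel between the distant parts of the set. We introduce one quantity for each effect. Throughout, $K\subset\Z^d$ is finite and nonempty, and $a:K\to\{1,2,\dots\}$.

\begin{definition}\label{def:main}
The {\bf entropic capacity} of the profile $a$ is
\[
\cE(a)=\min_h\Big\{\cD(h)+\sum_{x\in K}e^{a(x)-h(x)^2}\Big\}.
\]
Let $Y$ be a maximiser of
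\begin{equation}\label{eq:fekete}
|Y|-\sum_{\{y,z\}\subseteq Y,\ y\ne z}G(y-z)
\end{equation}
among the sets with $0\in Y\subseteq K\cup\{0\}$. The {\bf linking cost} of $K$ is
\[
\cL(K)=\min\ \sum_{i=1}^n\log_+\frac1{U_i},\qquad U_i=\sum_{j<i}G(y_i-y_j),
\]
where the minimum is over all enumerations $y_0=0,y_1,\dots,y_n$ of $Y$.
\end{definition}

Our main result says that there is no other obstruction. It holds for any choice of the maximiser $Y$.

\begin{theorem}\label{thm:main}
Consider the SRW in $d\ge3$ or the BRW in $d\ge5$. There exist $c,C>0$ such that for every $K$ and every $a$,
\[
\exp\big(-C(\cE(a)+\cL(K))\big)\le\bP\big(\ell(x)\ge a(x)\text{ for all }x\in K\big)\le2\exp\big(-c(\cE(a)+\cL(K))\big).
\]
\end{theorem}

The constants depend only on $d$ and $\mu$. Nothing is assumed on the shape of $K$ or on the size of $a$. In particular $a\equiv1$ gives the probability that the range contains $K$.

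The entropic capacity has a dual description, which explains its name. For a finitely supported $\varphi\ge0$, let $\lambda(\varphi)$ be the smallest constant such that $\sum_x\varphi(x)h(x)^2\le\lambda(\varphi)\cD(h)$ for all $h$. We shall see that
\begin{equation}\label{eq:dual}
\frac12\,\cE(a)\le\max\Big\{\sum_{x\in K}\nu(x)\Big(a(x)+\log\frac1{\nu(x)}\Big):\ \nu\ge0\text{ supported on }K,\ \lambda(\nu)\le1\Big\}\le\cE(a).
\end{equation}
A similar balance between energy and entropy is familiar from entropic repulsion for the free field in a box~\cite{BDZ}.

The quantity $\lambda$ also decides which additive functionals of the BRW have exponential moments.

\begin{theorem}\label{thm:exp}
Consider the BRW in $d\ge5$. There exist $c,C>0$ such that for every finitely supported $\varphi\ge0$ the following holds. If $\lambda(\varphi)\le c$, then $\bE[e^{\langle\varphi,\ell\rangle}]\le2$. If $\lambda(\varphi)>C$, then $\bE[e^{\langle\varphi,\ell\rangle}]=\infty$.
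\end{theorem}

The first assertion was proved in~\cite{ASS} under the condition $\|G\varphi\|_\infty\le c$. That condition is stronger, since $\lambda(\varphi)\le\|G\varphi\|_\infty$, and it fails for the maximiser in~\eqref{eq:dual} in general. Theorem~\ref{thm:exp} is a probabilistic counterpart of the solvability criteria for $-\Delta u=u^2+\varphi$ in~\cite{KV,MV}.

We now return to balls. Here $r\ge1$ is an integer, $\cC$ is finite and nonempty, and $L=2+r+\max_{x\in\cC}\|x\|$.

\begin{theorem}\label{thm:balls}
Consider the BRW in $d\ge5$. There exists $C>0$ such that whenever $t\ge r^4\log L$,
\[
\bP\big(\ell(B(x,r))\ge t\text{ for all }x\in\cC\big)\ge\exp\big(-C\,t\,r^{-d}\,\Cap(B(\cC,r))\big).
\]
\end{theorem}

Thus~\eqref{eq:ASS} is sharp in this regime, for every collection of balls. The same is true for the infinite invariant tree of~\cite{ASS}, which contains a critical tree. In dimension four the geometry of the collection disappears.

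\begin{theorem}\label{thm:four}
Consider the BRW in $d=4$. There exist $c,C>0$ such that whenever $t\ge r^4$,
\[
e^{-C(\log L+\sqrt{t/r^4})}\le\bP\big(\ell(B(x,r))\ge t\text{ for all }x\in\cC\big)\le2e^{-c(\log L+\sqrt{t/r^4})}.
\]
\end{theorem}

Here are some concrete cases of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:examples}
For both models and all large $N$ the following hold.
\begin{itemize}
\item[(i)] Let $1\le m\le d$ and $K=\{0,\dots,N\}^m\times\{0\}^{d-m}$. Uniformly over integers $t\ge1$,
\[
-\log\bP(\ell\ge t\text{ on }K)\asymp
\begin{cases}tN^m&\text{if }m<\alpha,\\ N^\alpha(t+\log\log N)/\log N&\text{if }m=\alpha,\\ N^\alpha(t+\log N)&\text{if }m>\alpha.\end{cases}
\]
\item[(ii)] The largest covering probability of a set of $N$ sites is $\exp(-\Theta(N^{\alpha/d}\log N))$.
\item[(iii)] If $\alpha=1$, the largest covering probability of a nearest neighbour path from $0$ to distance $N$ is $\exp(-\Theta(N\log\log N/\log N))$.
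\end{itemize}
\end{corollary}

For the SRW in $\Z^3$, the problem in (iii) was studied by Procaccia and Zhang~\cite{PZ}, who obtained the upper bound $\exp(-cN/\log^{1+\varepsilon}N)$. The capacity bound gives $\exp(-cN/\log N)$, and we see that this is still not the true order.

\begin{remark}
We do not identify the constants in the exponents. For large balls in $d\ge5$ we do not treat $t<r^4\log L$, where Theorem~\ref{thm:main} shows, with $r=1$, that~\eqref{eq:ASS} may fail to be sharp. The exponential moment of $\mu$ is used only for upper bounds.
\end{remark}

\textbf{On the lower bounds.} These are the main part of the work. There is a natural change of measure under which the mean local time is $h^2$. However, the tilted process need not be concentrated, and for an arbitrary set no mixing estimate is available. For the BRW we instead grow a skeleton, from large scales to small ones. A set may draw its capacity from arbitrarily many scales, so we cannot afford to lose a constant at each scale crossed by a branch. For the SRW we cover the set with a Poisson process of excursions, and then assemble these into one trajectory using reversibility and the Cauchy--Schwarz inequality.

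\textbf{Organisation.} Section~\ref{sec:prel} studies the two variational problems of Definition~\ref{def:main}. Theorem~\ref{thm:exp} is proved in Section~\ref{sec:mom}, and the upper bound of Theorem~\ref{thm:main} in Section~\ref{sec:upper}. The lower bound is proved in Section~\ref{sec:brw} for the BRW and in Section~\ref{sec:srw} for the SRW. Section~\ref{sec:misc} contains the remaining proofs.

\section{Preliminaries}\label{sec:prel}

\subsection{General notation}

We write $\|\cdot\|$ for the supremum norm and $B(x,r)=\{y:\|y-x\|<r\}$, so that $B(x,1)=\{x\}$. Convolutions are written $g\varphi$ and $G\varphi$, and we identify nonnegative functions with measures. The notation $u\lesssim v$ means $u\le Cv$ with $C=C(d,\mu)$, and $u\asymp v$ means $u\lesssim v\lesssim u$. The letter $s$ ranges over $1,2,4,\dots$. For a nearest neighbour path $\gamma=(\gamma_0,\dots,\gamma_n)$ we put $p(\gamma)=(2d)^{-n}$. A subscript on $\bP$ or $\bE$ indicates the starting point.

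From $g(x)\asymp(1+\|x\|)^{2-d}$ (see~\cite{LL}) one gets
\begin{equation}\label{eq:3G}
g(x-w)g(w-y)\lesssim g(x-y)\big(g(x-w)+g(w-y)\big).
\end{equation}
For finitely supported $m$ we have
\begin{equation}\label{eq:CS}
\cD(Gm)=\langle m,Gm\rangle,\qquad\langle h,m\rangle^2\le\cD(h)\,\langle m,Gm\rangle.
\end{equation}
Suppose that $u>0$ and $G(\varphi u)\le Cu$ on the support of $\varphi$. Schur's test gives $\langle\varphi h,G(\varphi h)\rangle\le C\langle\varphi,h^2\rangle$, and then~\eqref{eq:CS} with $m=\varphi h$ gives $\lambda(\varphi)\le C$. Taking $u=1$ shows that $\lambda(\varphi)\le\|G\varphi\|_\infty$.

\subsection{Fekete sets and the optimal profile}

A {\bf Fekete set} of a finite nonempty set $A$ is a maximiser of~\eqref{eq:fekete} among the subsets of $A$. We also use this name for the set $Y$ of Definition~\ref{def:main}, with $A=K\cup\{0\}$.

\begin{lemma}\label{lem:fekete}
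A Fekete set $Y$ of $A$ satisfies $G\1_Y\ge1$ on $A$, $\|G\1_Y\|_\infty\lesssim1$, and $|Y|\asymp\Cap(A)$.
\end{lemma}
\begin{proof}[\bf Proof]
Adding a point of $A\setminus Y$ does not increase~\eqref{eq:fekete}, and $G(0)\ge1$. This gives the first bound. Removing a point does not increase~\eqref{eq:fekete} either, so $G\1_Y\le1+G(0)$ on $Y\setminus\{0\}$. For any $x$, let $y$ be a nearest point of $Y\setminus\{0\}$. Then $G(x-z)\lesssim G(y-z)$ for all $z\in Y\setminus\{0\}$, which gives the second bound. Finally $\Cap(A)\le\cD(G\1_Y)\lesssim|Y|$, while $|Y|\le\lambda(\1_Y)\Cap(A)\lesssim\Cap(A)$.
\end{proof}

\begin{lemma}\label{lem:profile}
The minimum defining $\cE=\cE(a)$ is attained at some $h>0$. The measure $\nu=e^{a-h^2}\1_K$ satisfies
\begin{equation}\label{eq:EL}
h=G(\nu h),\qquad\lambda(\nu)\le1,\qquad\cD(h)=\sum_{x\in K}\nu(x)\Big(a(x)+\log\frac1{\nu(x)}\Big)\ge\frac\cE2 .
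\end{equation}
Moreover $h^2\ge a$ on $K$, and~\eqref{eq:dual} holds. If $Y_j$ is a Fekete set of $K_j=\{x\in K:2^j\le h(x)<2^{j+1}\}$, empty when $K_j$ is empty, then
\begin{equation}\label{eq:levels}
\sum_{j\ge0}4^j|Y_j|+\sum_{y\in Y}\big(1+h(y)^2\big)\lesssim\cE.
\end{equation}
\end{lemma}
\begin{proof}[\bf Proof]
Orthogonal projection onto the span of $\{G\delta_x:x\in K\}$ preserves the values on $K$. The problem is thus finite dimensional and coercive, and has a minimiser. Replacing it by $|h|$ for the SRW, or by $g|\Delta h|$ for the BRW, we may take $h\ge0$. It is not zero, since $\varepsilon G\delta_x$ does better for $x\in K$ and small $\varepsilon$.

The Euler--Lagrange equation is $h=G(\nu h)$. It implies $h>0$, and $\lambda(\nu)\le1$ by Schur's test. It also implies $\nu\le1/G(0)\le1$, that is $h^2\ge a\ge1$ on $K$. Hence $\cD(h)=\langle\nu,h^2\rangle\ge\nu(K)$, which completes~\eqref{eq:EL} and gives the first inequality in~\eqref{eq:dual}. For the second we use the convexity bound
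\begin{equation}\label{eq:young}
e^{-u}\ge v\big(\log(1/v)-u\big)\qquad(u\in\mathbb R,\ v>0).
\end{equation}
If $\lambda(\nu')\le1$, it gives $\sum_K\nu'(a+\log(1/\nu'))\le\langle\nu',h^2\rangle+\sum_Ke^{a-h^2}\le\cE$.

We next follow the proof of the capacitary strong type inequality~\cite[Chapter 7]{AH}. Put $S=\sum_j4^j|Y_j|$ and $m=\sum_j2^j\1_{Y_j}$. By Lemma~\ref{lem:fekete}, $\langle m,Gm\rangle\lesssim\sum_{i\le j}2^{i+j}|Y_j|\lesssim S$. Therefore $S^2\le\langle h,m\rangle^2\lesssim\cD(h)S$, and $S\lesssim\cE$. Finally $\sum_Yh^2\le\lambda(\1_Y)\cD(h)\lesssim\cE$, we have $h\ge1$ on $Y\setminus\{0\}$, and $\cE\ge1/G(0)$.
\end{proof}

In Sections~\ref{sec:mom} to~\ref{sec:srw} we write $\cE=\cE(a)$ and $\cL=\cL(K)$, and we keep the notation $h,K_j,Y_j$.

\section{Exponential moments of local times}\label{sec:mom}

For $A\subseteq\Z^d$, let $\ell^A$ be the local time of those vertices of the BRW whose whole ancestral line lies in $A$.

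\begin{lemma}\label{lem:kac}
Let $d\ge4$. There exists $c>0$ such that if $g\varphi\le c$ on $\Z^d$ and $g((g\varphi)^2)\le c\,g\varphi$ on $A$, then $\bE_z[e^{\langle\varphi,\ell^A\rangle}]\le2$ for all $z$.
\end{lemma}
\begin{proof}[\bf Proof]
Let $f$ be the generating function of $\mu$. For small $u\ge0$ we have $f(1+u)\le1+u+C_1u^2\le3/2$. Let $1+w_n(z)$ be the expectation in the statement when only the first $n$ generations are counted. Then $w_0=0$, $w_n=0$ off $A$, and $1+w_{n+1}=e^\varphi f(1+Pw_n)$ on $A$.

Put $v=6g\varphi$ and $W=g(3\varphi+C_1v^2)$. For $c$ small, $W\le v$ on $A$. If $w_n\le W$, then $w_n\le v$ everywhere, so $Pw_n\le Pv\le v$. Hence on $A$,
\[
w_{n+1}\le Pw_n+C_1(Pw_n)^2+3\varphi\le PW+C_1v^2+3\varphi=W.
\]
By induction $w_n\le v\le1$ for all $n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:exp}]
For the first assertion it suffices, by Lemma~\ref{lem:kac} and homogeneity, to show that $\lambda(\varphi)\le1$ implies $g\varphi\lesssim1$ and $g((g\varphi)^2)\lesssim g\varphi$. This is a discrete form of an argument in~\cite{MV}.

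For a set $B$ let $m=\varphi\1_B$. Then $\langle m,Gm\rangle^2\le\varphi(B)\langle\varphi,(Gm)^2\rangle\le\varphi(B)\langle m,Gm\rangle$, so that
\begin{equation}\label{eq:test}
\|g(\varphi\1_B)\|_2^2=\langle m,Gm\rangle\le\varphi(B).
\end{equation}
Fix $x$, and put $B_s=B(x,s)$ and $u_s=s^{2-d}\varphi(B_s)$. By~\eqref{eq:test}, $\varphi(B_s)\lesssim s^{d-4}$. Thus $u_s\lesssim s^{-2}$ and $g\varphi(x)\asymp\sum_su_s\lesssim1$. On $B_s$ we have $g\varphi\le g(\varphi\1_{B_{2s}})+C\sum_{s'>s}u_{s'}$. Using~\eqref{eq:test} again,
\[
g((g\varphi)^2)(x)\lesssim\sum_ss^{2-d}\sum_{w\in B_s}g\varphi(w)^2\lesssim\sum_su_{2s}+\sum_{s'\le s''}(s')^2u_{s'}u_{s''}\lesssim\sum_su_s,
\]
where we bounded $u_{s''}\lesssim(s'')^{-2}$ in the last step.

Conversely, suppose that $w(z)=\bE_z[e^{\langle\varphi,\ell\rangle}]-1$ is finite at the origin. From $1+w=e^\varphi f(1+Pw)$ we see that $w$ is finite everywhere, and that $W=Pw$ satisfies $w-W\ge\varphi+cW^2$. In particular $W$ is superharmonic, so its values at neighbouring sites are comparable. Applying $P$ gives $-\Delta W\ge P\varphi+c'W^2$. For finitely supported $u$ we have $-\Delta(u^2)\le-2u\Delta u$. Therefore
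\[
\langle P\varphi+c'W^2,u^2\rangle\le\langle W,-\Delta(u^2)\rangle\le c'\langle W^2,u^2\rangle+\cD(u)/c'.
\]
So $\lambda(P\varphi)\lesssim1$. Since $2dP\varphi$ dominates a translate of $\varphi$, also $\lambda(\varphi)\lesssim1$.
\end{proof}

Let $\nu$ be as in Lemma~\ref{lem:profile}. For both models, all $z\in\Z^d$ and all $u>0$,
\begin{equation}\label{eq:tail}
\bP\Big(\sum_x\nu(x)\ell(x+z)\ge u\Big)\lesssim\sqrt\cE\,e^{-cu}.
\end{equation}
For the BRW this follows from Theorem~\ref{thm:exp}. For the SRW $(X_n)$ we have $Ph=(1-\nu)h$, so $h(X_n)\exp(\sum_{i<n}\nu(X_i))$ is a supermartingale. When $\sum_{i\le n}\nu(X_i)$ first reaches $u$, the walk is in $K$, where $h\ge1$ and $\nu\le1$. The supermartingale is then at least $e^{u-1}$. It remains to note that $\|h\|_\infty^2\le G(0)\cE$ by~\eqref{eq:CS}.

\section{The upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

We prove that
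\begin{equation}\label{eq:two}
\bP(\ell\ge a\text{ on }K)\lesssim e^{-c\cE}\qquad\text{and}\qquad\bP(\ell\ge1\text{ on }Y)\le e^{C|Y|-c\cL}.
\end{equation}
Since $|Y|\lesssim\cE$, a weighted geometric mean of these two bounds gives $Ce^{-c(\cE+\cL)}$. The prefactor can be replaced by $2$ after decreasing $c$.

\subsection{The entropic term}

Let $\nu$ be as in Lemma~\ref{lem:profile}. If $\langle\nu,a\rangle\ge\cE/4$, the first bound in~\eqref{eq:two} follows from~\eqref{eq:tail}. Otherwise $\sum_K\nu\log(1/\nu)\ge\cE/4$ by~\eqref{eq:EL}. Choose a residue class modulo $10\Z^d$ carrying at least a fraction $10^{-d}$ of this sum. Let $K'$ be the set of points $x\in K$ in this class with $0\notin B(x,3)$. At most one point is lost, so
\[
S:=\sum_{x\in K'}\nu(x)\log\frac1{\nu(x)}\ge c\cE-1.
\]

For $x\in K'$, a \emph{piece} at $x$ is a connected component of the set of vertices of the tree located in $B(x,3)$. For the SRW the tree is a half-line. A piece has an entrance position, which is not $x$. It also has an ordered list of exit positions, namely those of the children of its vertices that fall outside $B(x,3)$. Condition on everything except the interiors of the pieces, keeping their entrance positions and exit lists. The law of the process is a product of local weights, so the pieces are now independent. Each is a walk stopped on leaving the box and conditioned on its exit list.

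A piece with $k$ exits avoids $x$ with conditional probability at least $e^{-C(k+1)}$. To see this, it is enough to exhibit one piece with the same entrance and exits that avoids $x$ and has $O(k+1)$ vertices. For the SRW take a shortest path in $B(x,3)\setminus\{x\}$. For the BRW fix $j\ge2$ with $\mu(j)>0$. Take a line of descent that stays in $B(x,3)\setminus\{x\}$, passes next to the $k$ exits in order, and ends in a leaf. Each earlier vertex of the line has $j$ children. The second continues the line, the first is the next exit when one is due, and all others are leaves in $B(x,3)\setminus\{x\}$.

Let $Z_x$ be the sum of $k+1$ over the pieces at $x$. It is determined by the conditioning, and $Z_x\le\ell(B(x,4))$. By~\eqref{eq:young}, the conditional probability of covering $K'$ is at most
\[
\prod_{x\in K'}\big(1-e^{-CZ_x}\big)\le\exp\Big(-\sum_{x\in K'}e^{-CZ_x}\Big)\le\exp\Big(-S+C\sum_{x\in K'}\nu(x)Z_x\Big).
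\]
Hence
\[
\bP(\ell\ge1\text{ on }K')\le e^{-S/2}+\bP\Big(C\sum_x\nu(x)\ell(B(x,4))\ge S/2\Big),
\]
and~\eqref{eq:tail} concludes the proof of the first bound in~\eqref{eq:two}.

\subsection{The linking term}

Write $|Y|=n+1$, and assume $n\ge1$. Define
\[
V(y,\rho)=\sum_{z\in Y}(1+\rho+\|y-z\|)^{-\alpha}.
\]
Unlike $U_i$, this counts all the points of $Y$. The next lemma shows that the difference is small on average.

\begin{lemma}\label{lem:order}
For any enumeration $y_0=0,y_1,\dots,y_n$ of $Y$, with $\rho_i=\min_{j<i}\|y_i-y_j\|$,
\[
\sum_{i=1}^n\log_+\frac1{U_i}\le3\sum_{i=1}^n\log_+\frac1{V(y_i,\rho_i)}+Cn.
\]
\end{lemma}
\begin{proof}[\bf Proof]
For $s\ge\rho_i$, let $m_i(s)$ be the number of points of $Y$ within distance $s$ of $y_i$. Let $m_i^-(s)\ge1$ be the number of those with index less than $i$. Then
\[
W_i:=\sum_{s\ge\rho_i}s^{-\alpha}m_i(s)\asymp V(y_i,\rho_i)\lesssim1,\qquad U_i\asymp\sum_{s\ge\rho_i}s^{-\alpha}m_i^-(s)\lesssim1.
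\]
Apply Jensen's inequality with the weights $s^{-\alpha}m_i(s)/W_i$, and then the bound $\log u\le2\log(1/W_i)+2W_i\sqrt u$ with $u=m_i(s)/m_i^-(s)$. This gives
\[
\log\frac1{U_i}\le C+3\log\frac1{W_i}+2\sum_{s\ge\rho_i}s^{-\alpha}m_i(s)^{3/2}m_i^-(s)^{-1/2}.
\]
Tile $\Z^d$ by cubes of side $s$. For such a cube $Q$, let $m_Q$ be the number of points of $Y$ within distance $s$ of $Q$. If $y_i$ is the $k$-th point of $Y$ in $Q$ and $s\ge\r_i$, then $m_i(s)\le m_Q$ and $m_i^-(s)\ge\max(1,k-1)$. Summed over $i$, the last term in the display is therefore at most a constant times $\sum_s\sum_Qs^{-\alpha}m_Q^2\lesssim\langle\1_Y,G\1_Y\rangle\lesssim n$.
\end{proof}

We also need a tree-graph bound in the spirit of~\cite{AN}, a version of which appears in~\cite{AS3}. It reads
\begin{equation}\label{eq:tree}
\bP(\ell\ge1\text{ on }Y)\le C^n\max_{\mathfrak s}\sum_{(y_i)}\ \prod_{\{i,j\}\in\mathfrak s}G(y_i-y_j),
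\end{equation}
where $\mathfrak s$ ranges over the trees on $\{0,\dots,n\}$ and $(y_i)$ over the enumerations of $Y$ with $y_0=0$. For the SRW, take $\mathfrak s$ to be a path.

For the BRW, we bound the expected number of ways to choose one vertex located at each point of $Y\setminus\{0\}$. The chosen vertices and the root span a subtree. Suppressing its other vertices of degree two leaves a plane tree with at most $2n+1$ vertices, so there are at most $C^n$ shapes. Each edge contributes at most a factor $g$. Each vertex with $k$ children contributes $\sum_j\mu(j)\binom jk\le C^k$. Since $g(0)\ge1$, we may insert edges of length zero. We may thus assume that the shape is binary, is planted at the root, and has the chosen vertices as its leaves.

If $\|z-y\|\le\|z-y'\|$, then $G(z-y')\lesssim G(y-y')$. Together with~\eqref{eq:3G} this shows that for all $z,y,y'$,
\[
\sum_wg(z-w)g(w-y)g(w-y')\lesssim G(y-y')\big(g(z-y)+g(z-y')\big).
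\]
Use this inequality $n-1$ times to remove the branching points, starting from the leaves, and bound the last edge by $g\lesssim G$. We obtain $2^{n-1}$ terms per shape. Each is a product over a tree $\mathfrak s$ that does not depend on the labelling of the leaves. This proves~\eqref{eq:tree}.

Fix $\mathfrak s$, root it at $0$, and number it so that parents precede their children. Put $w(y,y')=\max(1,V(y,\|y-y'\|)^{-1/2})$. If $y_j$ is the parent of $y_i$, then $V(y_i,\rho_i)\gtrsim V(y_j,\|y_i-y_j\|)$. By Lemma~\ref{lem:order}, the product of $w(y_j,y_i)$ over the edges of $\mathfrak s$ is therefore at least $e^{\cL/6-Cn}$, for every enumeration.

On the other hand, $V(y,\rho)\gtrsim\sum_{z\in Y:\|z-y\|\ge\rho}G(y-z)$. For positive numbers $b_k$ one has $\sum_kb_k(b_1+\dots+b_k)^{-1/2}\le2(\sum_kb_k)^{1/2}$. Listing $Y$ by decreasing distance from $y$, we get
\[
\sum_{y'\in Y}G(y-y')w(y,y')\lesssim1.
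\]
Insert the factors $w$ in~\eqref{eq:tree}, and sum over $y_n,\dots,y_1$ in turn. The result is at most $C^ne^{-\cL/6}$, which completes the proof of~\eqref{eq:two}.

\section{The lower bound for the branching random walk}\label{sec:brw}

\subsection{Sketch of proof}

A path of diameter $s$ in the BRW has about $s^2$ vertices. Independent BRWs hang off these vertices, and they create a mean local time $s^{4-d}$ nearby. We regard such a path as one unit of stock held by a cube of side $s$. We can spend stock to produce \emph{legs}, which are ancestral lines leading to random targets in the cube. On its way to the target, a leg supplies stock to smaller cubes at all scales, at no further cost. A suitable number of legs at each scale builds a mean local time of order $h^2$, at cost $O(\cE)$. The construction must also be started in each part of $K$, and this costs $O(\cE+\cL)$.

In Sections~\ref{sec:legs} to~\ref{sec:fill} we allow $d=4$.

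\subsection{Clouds and legs}\label{sec:legs}

A {\bf cloud} with intensity $\sigma$, a finite measure, is a Poisson family of independent BRWs in which the number started from $z$ has mean $\sigma(z)$. One family \emph{dominates} another if its total local time field is stochastically larger.

\begin{lemma}\label{lem:poisson}
There exists $c_0>0$ such that a BRW from $z$, present with probability $q$ and absent otherwise, dominates a cloud with intensity $c_0q\delta_z$.
\end{lemma}
\begin{proof}[\bf Proof]
With some probability $c_0>0$, the first two children of the root exist and each has a first child located at $z$. These grandchildren start independent BRWs from $z$. Keep the first, and repeat the argument in the second. The number of independent BRWs obtained is at least $k$ with probability $qc_0^k$, for $k\ge1$. This is at least the corresponding probability for a Poisson variable of mean $c_0q$.
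\end{proof}

The next lemma is based on Zhu's decomposition along the first hitting line~\cite[Proposition 5.1]{Zhu}.

\begin{lemma}\label{lem:legs}
There exist $C_0,c_1>0$ such that the following holds. Let $\nu:\Z^d\to[0,1/2]$ be finitely supported. Let $\Pi$ be a Poisson process of paths $\gamma=(\gamma_0,\dots,\gamma_n)$ with intensity
\begin{equation}\label{eq:legs}
\sigma(\gamma_0)\,p(\gamma)\,\nu(\gamma_n)\exp\Big(-C_0\sum_{i=0}^ng\nu(\gamma_i)\Big).
\end{equation}
Then a cloud with intensity $\sigma$ dominates each of the following:
\begin{itemize}
\item[(i)] independent BRWs, one started from the endpoint of each path of $\Pi$;
\item[(ii)] a cloud with the random intensity $c_1\sum_{\gamma\in\Pi}\sum_i\delta_{\gamma_i}$.
\end{itemize}
\end{lemma}
\begin{proof}[\bf Proof]
Mark each vertex independently, with probability $\nu(y)$ if it is located at $y$. Consider the first marked vertex of a BRW from $\gamma_0$, in depth-first order. Its ancestral line follows $\gamma$ with probability
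\[
p(\gamma)\nu(\gamma_n)\prod_{i<n}(1-\nu(\gamma_i))\,b(\gamma_i),\qquad b(z)=\sum_{l,m\ge0}\mu(l+1+m)\beta(z)^l.
\]
Here $l$ and $m$ count the children to the left and to the right of the line. The quantity $\beta(z)\ge1-g\nu(z)$ is the probability that a BRW from a uniform neighbour of $z$ has no mark. We have $b\ge1-\mu(0)$ and $b\ge1-Cg\nu$, so $(1-\nu)b\ge e^{-C_0g\nu}$. Thus the first marked lines of the cloud contain a copy of $\Pi$.

Given such a line, the subtree of its last vertex and the subtrees to its right are unconditioned and independent. This proves (i). Each earlier vertex of the line has a child to the right with conditional probability at least $\sum_{m\ge1}\mu(1+m)>0$, independently of the others. With a fixed positive probability, that child has a first child back at $\gamma_i$. Lemma~\ref{lem:poisson} now gives (ii).
\end{proof}

\subsection{Stocks and moves}

We use $3^d$ shifted dyadic grids, chosen so that every set of diameter $\rho$ lies in a cube of one of them with side at most $C(1+\rho)$. This is the usual one-third trick, see~\cite{LN}. A \emph{cube} is a cube of one of these grids, with side $s_Q\ge1$. We write $Q'\preceq Q$ if the two cubes belong to the same grid and $Q'\subseteq Q$.

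Let $Q^*$ and $Q^{**}$ be the sets of points within distance $s_Q$ and $40s_Q$ of $Q$ respectively. Two cubes, possibly equal, are \emph{neighbours} if their sides are within a factor $2$ and their sets $Q^*$ intersect. Given a measure $\nu$, put
\[
\delta_Q=\nu(Q)s_Q^{4-d}.
\]
We say that $\nu$ is \emph{light} at $Q$ if $\nu\le1/2$ and $\sup_x\sum_{w\in Q^{**}}g(x-w)g\nu(w)\le M$. Here $M$ is a large constant depending only on $d$.

Fix an increasing event for the local time field, and let $\Phi(\sigma)$ be its probability for a cloud with intensity $\sigma$. A {\bf stock} is a finitely supported family $\bn=(n_Q)$ of nonnegative numbers. We write $\be_Q$ for one unit at $Q$, and $\be_y$ for one unit at the cube $\{y\}$. A measure \emph{realises} $\bn$ if it equals $\sum_Q\sigma_Q$, where $\sigma_Q$ is supported on $Q^*$ and has mass $n_Qs_Q^2$. In this case
\begin{equation}\label{eq:F}
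g\sigma(x)\gtrsim F_\bn(x):=\sum_{Q:\,x\in Q^*}n_Qs_Q^{4-d}.
\end{equation}
Let $\Psi(\bn)$ be the infimum of $\Phi(\sigma)$ over all $\sigma$ realising $\bn$. By Lemma~\ref{lem:poisson}, the probability of our event for a single BRW from $0$ is at least $\Psi(c_0\be_0)$.

We say that one can {\bf move} from $\bn$ to a possibly random stock $\bn'$ at {\bf cost} $u$ if, for every stock $\bn''$,
\[
\log\Psi(\bn''+\bn)\ge-u+\bE\big[\log\Psi(\bn''+\bn')\big].
\]
Discarding stock is free. Moves can be made in succession, each depending on the previous outcomes, and then the expected costs add up.

\begin{lemma}\label{lem:step}
There exists $\kappa\in(0,1)$ such that the following holds. Let $Q_0$ and $Q$ be neighbours, and let $\nu$ be light at $Q$ with $\nu(Q)>0$. There are a measure $\varrho$ of mass at most one on a countable set, and subsets $A_{Q'}$ for $Q'\preceq Q$, with $\varrho(A_{Q'})\ge\nu(Q')/(2\nu(Q))$, such that for all $\bn$ and all $m>0$,
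\begin{equation}\label{eq:step}
\Psi(\bn+m\be_{Q_0})\ge\bE\Big[\Psi\Big(\bn+\kappa\sum_{Q'\preceq Q}\Pi(A_{Q'})\be_{Q'}\Big)\Big].
\end{equation}
Here $\Pi$ is a Poisson process with intensity $\kappa m\delta_Q\varrho$.
\end{lemma}
\begin{proof}[\bf Proof]
Write $s=s_Q$. Let $\omega$ be a SRW from $y\in Q$. Let $\tau_u$ be the first time it is at distance $u$ from $y$, with $\tau_{1/2}=0$, and stop it at $\tau_{20s}$. Call $\omega$ \emph{good} if $\sum_ig\nu(\omega_i)\le4M$. By lightness this has probability at least $3/4$. By Kolmogorov's maximal inequality there is $c_2>0$ such that, for each $s'\le s$, we have $\tau_{s'}-\tau_{s'/2}\ge c_2(s')^2$ with probability at least $3/4$. Define
\[
\varrho(\omega)=\frac{\nu(\omega_0)}{\nu(Q)}\,p(\omega)\,\1(\omega\text{ is good}),\qquad A_{Q'}=\big\{\omega_0\in Q',\ \tau_{s_{Q'}}-\tau_{s_{Q'}/2}\ge c_2s_{Q'}^2\big\}.
\]
The bound on $\varrho(A_{Q'})$ follows.

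Let $\sigma$ realise $m\be_{Q_0}$. Take $z\in Q_0^*$, so that $\|z-y\|\le8s$, and let $x$ be the endpoint of $\omega$. The paths $\gamma'$ from $z$ to $x$ that stay in $B(y,40s)$ have total $p$-weight at least $cs^{2-d}$. By~\eqref{eq:3G} and lightness, the total $p$-weight of $\sum_ig\nu(\gamma'_i)$ over these paths is at most
\[
\sum_{w\in Q^{**}}g(z-w)g\nu(w)g(w-x)\lesssim s^{2-d}.
\]
Jensen's inequality gives $\sum_{\gamma'}p(\gamma')\exp(-C_0\sum_ig\nu(\gamma'_i))\gtrsim s^{2-d}$.

Now follow $\gamma'$ by the reversal of $\omega$. We see that the legs in~\eqref{eq:legs} whose final segment is the reversal of a given good $\omega$ have intensity at least
\[
c\,ms^2\cdot s^{2-d}\nu(\omega_0)p(\omega)=c\,m\delta_Q\varrho(\omega).
\]
This bound does not depend on $\sigma$. If $\omega\in A_{Q'}$, then $\omega$ stays in $(Q')^*$ during $[\tau_{s_{Q'}/2},\tau_{s_{Q'}})$. For a given $\omega$ these time intervals are disjoint, since only one $Q'\preceq Q$ of each side contains $\omega_0$. Lemma~\ref{lem:legs}(ii) now gives~\eqref{eq:step}.
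\end{proof}

\begin{lemma}\label{lem:moves}
The following moves are possible.
\begin{itemize}
\item[(a)] From $\varepsilon\be_{Q_0}$ to $2\be_Q$ at cost $C\log(2/\varepsilon)$, for neighbours $Q_0,Q$ and $\varepsilon\in(0,1]$.
\item[(b)] From $\be_Q$ to $k\be_Q$ at cost $Ck$, for $k\ge1$.
\item[(c)] From $\be_{Q_0}$ to $\be_{Q_0}+\be_Q$ at cost $C\log(2+\mathrm{diam}(Q_0\cup Q))$, for any two cubes.
\item[(d)] If $d\ge5$ and $Y'$ is a Fekete set, from $\bn$ to $c\sum_{y\in Y'}F_\bn(y)\be_y$ at no cost.
\end{itemize}
\end{lemma}
\begin{proof}[\bf Proof]
For (a), take $\nu=\frac12s_Q^{-4}\1_Q$. Then $g\nu\lesssim s_Q^{-2}$, so $\nu$ is light at $Q$, and $\delta_Q=1/2$. In~\eqref{eq:step}, the event $\Pi(A_Q)\ge2/\kappa$ has probability at least $(\varepsilon/2)^C$. Iterating (a) gives (b). It also gives (c), since any two cubes are joined through their ancestors by a chain of neighbours of logarithmic length.

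For (d), take $\nu=\frac12\1_{Y'}$. By~\eqref{eq:3G} and Lemma~\ref{lem:fekete}, $\sum_wg(z-w)g\nu(w)g(w-y)\lesssim g(z-y)$. By Jensen's inequality, the legs ending at $y\in Y'$ therefore have intensity at least $c\,g\sigma(y)$. Conclude with Lemma~\ref{lem:legs}(i) and~\eqref{eq:F}.
\end{proof}

A stock is turned into local time by the next lemma.

\begin{lemma}\label{lem:final}
Let $\sigma$ realise a stock $\bn$ carried by cubes of side at least $r$. Put $\Lambda=1$ if $d\ge5$, and $\Lambda=\log(2+\max_{z:\sigma(z)>0}\|z-x\|)$ if $d=4$. Then, for a cloud with intensity $\sigma$,
\[
\bP\big(\ell(B(x,r))<c\,r^dF_\bn(x)\big)\le\exp\big(-c\,r^{d-4}F_\bn(x)/\Lambda\big).
\]
\end{lemma}
\begin{proof}[\bf Proof]
Let $\varphi=\1_{B(x,r)}$. Then $g\varphi(z)\asymp r^d(r+\|z-x\|)^{2-d}$, and a direct summation gives
\begin{equation}\label{eq:second}
g((g\varphi)^2)(z)\lesssim r^4g\varphi(z)\times\begin{cases}1&\text{if }d\ge5,\\ \log(2+\|z-x\|/r)&\text{if }d=4.\end{cases}
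\end{equation}
Decomposing at the last common ancestor of two vertices shows that $\bE_z[\langle\varphi,\ell\rangle^2]\lesssim g((g\varphi)^2)(z)$. For the cloud, the variable $X=\langle\varphi,\ell\rangle$ therefore satisfies $\mathrm{Var}(X)\lesssim r^4\Lambda\,\bE[X]$. Also $\bE[X]\gtrsim r^dF_\bn(x)$. As $X$ is a Poisson sum of nonnegative terms, $\bE[e^{-uX}]\le\exp(-u\bE[X]+u^2\mathrm{Var}(X)/2)$ for $u\ge0$. Hence $\bP(X\le\bE[X]/2)\le\exp(-\bE[X]^2/(8\mathrm{Var}(X)))$.
\end{proof}

\subsection{Filling a family of cubes}\label{sec:fill}

The following proposition is the key step. The point is that its cost does not depend on the number of scales involved, apart from a constant per cube.

\begin{proposition}\label{prop:fill}
Let $\cQ$ be a finite family of cubes. Let $\nu$ be finitely supported, and light at each $Q\in\cQ$, with $\nu(Q)>0$. Assume that $\sum_{Q\in\cQ:y\in Q}\delta_Q\le M$ for all $y$. Let $\theta>0$, and put
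\[
H_Q=\sum_{Q'\in\cQ:\,Q\preceq Q'}\delta_{Q'}.
\]
Go through the cubes of $\cQ$ in any order in which each cube comes after its ancestors. Suppose that each $Q$ is given one unit $\be_Q$, its \emph{seed}, when its turn comes. Then one can make moves so that each $Q$ delivers, at its turn, the stock $\frac\kappa8\theta\nu(Q)H_Q\be_Q$. The total expected cost is at most $C(|\cQ|+\theta\nu(\Z^d))$.
\end{proposition}
\begin{proof}[\bf Proof]
Put $k_Q=\theta\nu(Q)\delta_Q$ and $L_Q=\theta\nu(Q)H_Q$. At the turn of $Q$ we produce the random stock in~\eqref{eq:step}, with $\Pi$ of intensity $k_Q\varrho$. Consequently, when its own turn comes, $Q$ holds $\kappa N_Q$ units from its strict ancestors. The variable $N_Q$ is Poisson with mean at least
\[
\sum_{Q'\in\cQ:\,Q\prec Q'}k_{Q'}\frac{\nu(Q)}{2\nu(Q')}=\frac{L_Q-k_Q}2.
\]
We first use the seed and Lemma~\ref{lem:moves}(b) to raise this holding to at least $\kappa L_Q/4$. A Poisson variable $N$ of mean at least $u$ satisfies $\bE[(u/2-N)_+]\lesssim1$. The expected cost of this step is therefore $O(1+k_Q)$.

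We deliver $\kappa L_Q/8$ units, and spend another $\kappa L_Q/8$ in Lemma~\ref{lem:step} with $Q_0=Q$. This provides the intensity $k'\varrho$, where $k'=\kappa^2L_Q\delta_Q/8=\kappa^2k_QH_Q/8$. If $k'\ge k_Q$ we thin it. Otherwise, the Poisson process of intensity $k_Q\varrho$ has relative entropy at most $k_Q\log(k_Q/k')$ with respect to that of intensity $k'\varrho$. By Jensen's inequality, we can produce the required stock at cost $k_Q(C+\log_+(1/H_Q))$.

In each grid, the cubes of $\cQ$ containing a given $y$ form a chain, along which the $H_Q$ are the partial sums of the $\delta_Q$. Therefore
\begin{align*}
\sum_{Q\in\cQ}k_Q\Big(1+\log_+\frac1{H_Q}\Big)&=\theta\sum_y\nu(y)\sum_{Q\in\cQ:\,y\in Q}\delta_Q\Big(1+\log_+\frac1{H_Q}\Big)\\
&\le3^d\theta\nu(\Z^d)\int_0^M\Big(1+\log_+\frac1u\Big)du.\qedhere
\end{align*}
\end{proof}

At any stage, let $\cQ'$ be the set of cubes already treated, and let $\bn$ be the sum of their deliveries. The same remark on partial sums gives
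\begin{equation}\label{eq:square}
F_\bn(x)\gtrsim\theta\sum_{Q\in\cQ':\,x\in Q}\delta_QH_Q\gtrsim\theta\Big(\sum_{Q\in\cQ':\,x\in Q}\delta_Q\Big)^2.
\end{equation}

\subsection{Proof of the lower bound}\label{sec:proofbrw}

Now $d\ge5$, so that $\alpha\ge1$. Let $Y'$ be a Fekete set and $\nu=\frac12\1_{Y'}$. By the choice of the grids,
\begin{equation}\label{eq:dyadic}
\sum_{Q\ni x:\,s_Q\ge r}\delta_Q\asymp\sum_{z\in Y'}(r+\|x-z\|)^{-\alpha}\lesssim1.
\end{equation}
For a small constant $\varepsilon>0$, define
\[
\cQ(Y',r)=\big\{Q:\ s_Q\ge r,\ \delta_Q\ge\varepsilon(s_Q/r)^{-1/4}\big\}.
\]
Each cube of this family satisfies $\nu(Q)\delta_Q=\delta_Q^2s_Q^\alpha\ge\varepsilon^2r^\alpha(s_Q/r)^{1/2}$. Since $\sum_Q\nu(Q)\delta_Q\lesssim|Y'|$, we get
\begin{equation}\label{eq:few}
\sum_{Q\in\cQ(Y',r)}(s_Q/r)^{1/2}\lesssim\varepsilon^{-2}r^{-\alpha}|Y'|.
\end{equation}
By Lemma~\ref{lem:fekete}, Proposition~\ref{prop:fill} applies to this family. The cubes outside the family contribute $O(\varepsilon)$ to~\eqref{eq:dyadic}. We fix $\varepsilon$ small enough that, by~\eqref{eq:square}, the total delivery $\bn$ satisfies
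\begin{equation}\label{eq:full}
F_\bn(x)\gtrsim\theta\qquad\text{whenever }G\1_{Y'}\ge1\text{ on }B(x,r).
\end{equation}
Here we used that the average of $G(\cdot-z)$ over $B(x,r)$ is $O((r+\|x-z\|)^{-\alpha})$.

We consider the event $\{\ell\ge a\text{ on }K\}$, and start by moving from $c_0\be_0$ to $\be_0$.

\textbf{Step 1: linking.} Take an optimal enumeration $y_0,\dots,y_n$ of $Y$. We apply Proposition~\ref{prop:fill} to $\cQ(Y,1)$ with $\theta=1$, in stages $i=0,\dots,n$. At stage $i$ we first obtain a unit $\be_{y_i}$, which we keep. We then treat all untreated cubes of the family that contain $y_i$, from the largest to the smallest.

The seed of such a cube $Q$ comes from $\be_{y_i}$ by Lemma~\ref{lem:moves}(c), at cost $C\log(2s_Q)$. By~\eqref{eq:few}, the seeds and the treatments together cost $O(|Y|)$. Half of each delivery is kept. The other half is transferred at once to $Y$ by Lemma~\ref{lem:moves}(d).

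It remains to obtain $\be_{y_i}$ for $i\ge1$. Let $\rho_i$ be the distance from $y_i$ to the earlier points. By the choice of the grids, $U_i\lesssim\sum_Q\delta_Q$, where the sum is over the cubes containing $y_i$ and at least one earlier point. These cubes have side at least $\rho_i$, and those in $\cQ(Y,1)$ have already been treated. Thus
\[
U_i\lesssim\Sigma_i+\rho_i^{-1/4},
\]
where $\Sigma_i$ is the sum of $\delta_Q$ over the treated cubes containing $y_i$.

If $\Sigma_i\ge\rho_i^{-1/4}$, then by~\eqref{eq:square} the transfers have left at least $c\Sigma_i^2\gtrsim U_i^2$ units at $y_i$, and we use Lemma~\ref{lem:moves}(a). Otherwise $U_i\lesssim\rho_i^{-1/4}$, and we use Lemma~\ref{lem:moves}(c) from a nearest earlier point. In both cases the cost is $O(1+\log_+(1/U_i))$.

Altogether, at cost $O(|Y|+\cL)$, we have reached a stock $\bn^0$ with $F_{\bn^0}\gtrsim1$ on $K$, by~\eqref{eq:full}.

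\textbf{Step 2: raising the density.} For each $j\ge0$ with $K_j\ne\emptyset$, transfer $2^{-j-1}\bn^0$ to $Y_j$ by Lemma~\ref{lem:moves}(d). Lemma~\ref{lem:moves}(a) then gives one unit at each point of $Y_j$, at cost $O((j+1)|Y_j|)$.

Apply Proposition~\ref{prop:fill} to $\cQ(Y_j,1)$ with $\theta=A4^j$, where $A$ is a large constant. Each cube of this family contains a point of $Y_j$, from which it is seeded. By~\eqref{eq:few} the cost is $O(A4^j|Y_j|)$. By~\eqref{eq:levels} the sum of all these costs is $O(A\cE)$. By~\eqref{eq:full} we reach a stock $\bn$ with $F_\bn\ge cAh^2$ on $K$.

\textbf{Step 3: covering.} Recall that $h^2\ge a\ge1$ on $K$. Fix $A$ so large that Lemma~\ref{lem:final}, with $r=1$, gives $\bP(\ell(x)<a(x))\le e^{-h(x)^2}$ for every $x\in K$ and every cloud realising $\bn$. The events $\{\ell(x)\ge a(x)\}$ are increasing functions of a Poisson process. By the Harris--FKG inequality,
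\begin{equation}\label{eq:harris}
\Psi(\bn)\ge\prod_{x\in K}\big(1-e^{-h(x)^2}\big)\ge\exp\Big(-2\sum_{x\in K}e^{-h(x)^2}\Big)\ge e^{-2\cE}.
\end{equation}
Since $|Y|\lesssim\cE$, adding up the costs gives $\Psi(c_0\be_0)\ge e^{-C(\cE+\cL)}$. This proves Theorem~\ref{thm:main} for the BRW.\qed

\section{The lower bound for the simple random walk}\label{sec:srw}

Let $Z=Y\cup\bigcup_jY_j$ and $\tilde h=h+1$. By~\eqref{eq:levels}, $|Z|\le\sum_Z\tilde h^2\lesssim\cE$. An \emph{excursion} is a path of length $n\ge1$ with both ends in $Z$ and no other point in $Z$. Let $\Pi$ be a Poisson process of excursions with intensity
\[
A\,\tilde h(\gamma_0)\,\tilde h(\gamma_n)\,p(\gamma),
\]
where $A\ge1$ is a large constant. This intensity is invariant under reversal.

Let $q(y,y')$ be the total $p$-weight of the excursions from $y$ to $y'$. It is a symmetric substochastic kernel, so $\bE[|\Pi|]\le A\sum_Z\tilde h^2$. We view $\Pi$ as a directed multigraph on $Z$. We write $T_S$ and $T_S^+$ for the hitting and return times of $S$. Note that for every $S\subseteq Y'$, with $Y'$ a Fekete set,
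\begin{equation}\label{eq:hit}
\bP_x(T_S<\infty)\ge G\1_S(x)/\|G\1_S\|_\infty\gtrsim G\1_S(x).
\end{equation}

\textbf{Step 1: the excursions cover $K$.} For $x\in K$, let $N_x$ be the number of excursions of $\Pi$ that visit $x$ before their last step is completed. It is a Poisson variable, and we claim that its mean is at least $cAh(x)^2$.

If $x\in Z$, it suffices to count the excursions of length one or two from $x$. Indeed $h=g(\nu h)$, with $\nu$ as in Lemma~\ref{lem:profile}, is superharmonic, so its values at neighbouring sites are comparable.

If $x\in K_j\setminus Z$, put $H(x)=\bE_x[\tilde h(X_{T_Z});T_Z<\infty]$. Cutting an excursion at its first visit to $x$ and reversing the first part gives
\[
\bE[N_x]=A\,\bE_x\big[\tilde h(X_{T_Z});\,T_Z<T_x^+\big]\,H(x)\ge AH(x)^2/g(0).
\]
By superharmonicity and~\eqref{eq:hit},
\[
H(x)\ge\bE_x[h(X_{T_{Y_j}});T_{Y_j}<\infty]\gtrsim2^j\gtrsim h(x).
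\]
This proves the claim. We fix $A$ so that $\bP(N_x<a(x))\le e^{-h(x)^2}$. As in~\eqref{eq:harris}, $\bP(N_x\ge a(x)\text{ for all }x\in K)\ge e^{-2\cE}$.

\textbf{Step 2: the excursions connect $Z$.} Ignoring directions, $\Pi$ contains a random graph with independent edges of probabilities $1-e^{-q(y,y')}$. That graph is a spanning tree of $Z$ with probability at least $e^{-|Z|}\mathsf T$, where $\mathsf T=\sum_T\prod_{e\in T}q(e)$ is a sum over the spanning trees of $Z$.

Enumerate $Z$ as $z_0,z_1,\dots$, starting with an optimal enumeration of $Y$, and put $S_i=\{z_0,\dots,z_{i-1}\}$. By Kirchhoff's formula (see~\cite[Chapter 4]{LP}), applied after successive identifications of vertices, $\mathsf T$ is the product over $i\ge1$ of the effective conductances between $z_i$ and $S_i$ in the network $q$. The trace of the SRW on $Z$ is the walk on this network with additional killing. The $i$-th conductance is therefore at least
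\[
\bP_{z_i}(T_{S_i}<T^+_{z_i})\ge\bP_{z_i}(T_{S_i}<\infty)/g(0).
\]
By~\eqref{eq:hit}, this is at least $cU_i$ if $z_i\in Y$, and at least $c$ otherwise. Hence $\Pi$ is connected with probability at least $e^{-C|Z|-\cL}$.

\textbf{Step 3: balancing.} Let $E$ be the event that $\Pi$ is connected, that $N_x\ge a(x)$ on $K$, and that $|\Pi|\le N$. Here $N=\lceil C_2(\cE+\cL)\rceil$. By the Harris--FKG inequality and the Poisson tail bound, $\bP(E)\ge e^{-C(\cE+\cL)}$ if $C_2$ is large.

Let $\mathrm{div}\,\Pi\in\Z^Z$ be the out-degree minus the in-degree. On $E$ it takes at most $4^{|Z|+N}$ values. If $\Pi'$ is an independent copy of $\Pi$, the Cauchy--Schwarz inequality gives
\[
\bP(\Pi\in E,\ \Pi'\in E,\ \mathrm{div}\,\Pi=\mathrm{div}\,\Pi')\ge4^{-|Z|-N}\bP(E)^2.
\]
The union $\hat\Pi$ of $\Pi$ and the reversal of $\Pi'$ is a Poisson process with twice the intensity of $\Pi$. Let $\mathcal B$ be the set of connected multisets of at most $2N$ excursions that have zero divergence and satisfy $N_x\ge a(x)$ on $K$. We have shown that
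\[
\bP(\hat\Pi\in\mathcal B)\ge e^{-C(\cE+\cL)}.
\]

\textbf{Step 4: assembling a trajectory.} We use Eulerian circuits, as in the theory of loop ensembles~\cite{LJ}. Let $\pi\in\mathcal B$ have multiplicities $m_\gamma$ and out-degrees $n_y\ge1$, and put $w(\pi)=\prod_\gamma p(\gamma)^{m_\gamma}/m_\gamma!$. By the BEST theorem~\cite[Section 5.6]{St}, the excursions of $\pi$ can be concatenated into a path from $0$ in at least $\prod_y(n_y-1)!/\prod_\gamma m_\gamma!$ distinct ways. So the first $|\pi|$ excursions of the SRW form the multiset $\pi$ with probability at least $w(\pi)\prod_y(n_y-1)!$. On this event $\ell\ge a$ on $K$.

On the other hand, since $u^n\le(n-1)!\,e^{n+u}$ for $n\ge1$,
\[
\bP(\hat\Pi=\pi)\le w(\pi)\prod_{y\in Z}\big(2A\tilde h(y)^2\big)^{n_y}\le e^{2N+2A\sum_Z\tilde h^2}\,w(\pi)\prod_{y\in Z}(n_y-1)!.
\]
Distinct multisets of the same size give disjoint events for the SRW, and there are at most $2N$ sizes. Summing over $\pi\in\mathcal B$ gives
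\[
\bP(\ell\ge a\text{ on }K)\ge\frac1{2N}\,e^{-2N-C\cE}\,\bP(\hat\Pi\in\mathcal B)\ge e^{-C(\cE+\cL)}.
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proofs of the remaining results}\label{sec:misc}

\begin{proof}[\bf Proof of Theorem~\ref{thm:balls}]
Let $Y'$ be a Fekete set of $B(\cC,r)$. Apply Proposition~\ref{prop:fill} to $\cQ(Y',r)$ with $\theta=Atr^{-d}$, where $A$ is a large constant. By~\eqref{eq:few}, this family has $O(r^{4-d}|Y'|)$ cubes. Each has side at most $L^C$ and meets $Y'$. We can therefore seed each of them from $\be_0$ at cost $O(\log L)$, by Lemma~\ref{lem:moves}(c). Since $t\ge r^4\log L$, the total cost is $O(Atr^{-d}|Y'|)$.

By~\eqref{eq:full}, the delivery satisfies $F_\bn\ge cAtr^{-d}$ on $\cC$. For $A$ large, Lemma~\ref{lem:final} shows that each ball has local time less than $t$ with probability at most $\exp(-cAt/r^4)\le L^{-cA}$. As $|\cC|\le(2L)^d$, a union bound gives $\Psi(\bn)\ge1/2$. Finally $|Y'|\asymp\Cap(B(\cC,r))\gtrsim r^{d-4}$, so the factor $1/2$ and the initial move from $c_0\be_0$ are absorbed in the constant.
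\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:four}]
Write $u=\sqrt{t/r^4}\ge1$. For the upper bound, take $x\in\cC$ of maximal norm and put $B=B(x,r)$. By Markov's inequality,
\[
\bP(\ell(B)\ge t)\lesssim(r+\|x\|)^{-2}\lesssim L^{-2}.
\]
It remains to bound the same probability by $Ce^{-cu}$. Let $R=\lceil2re^u\rceil$. If $\|x\|\ge R/2$, the previous bound suffices. Otherwise, in order to leave $A=B(x,R)$ the tree must survive for $R/2$ generations. This has probability $O(1/R)$ by Kolmogorov's estimate. By~\eqref{eq:second}, the function $\varphi=c\1_B/(r^4u)$ satisfies the hypotheses of Lemma~\ref{lem:kac} on $A$ when $c$ is small. Hence $\bP(\ell^A(B)\ge t)\le2e^{-cu}$, as required.

For the lower bound, let $J=\lceil\log_2L+u\rceil$. Let $\cQ$ consist of the cubes of one grid that contain $0$ and have side $2^j$ with $J<j\le2J$. Let $\nu$ be the point mass $1/(2J)$ at the origin. Then $\delta_Q=1/(2J)$ for $Q\in\cQ$. Moreover $\nu$ is light at these cubes, since
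\[
\sum_{w\in Q^{**}}g(x-w)g(w)\lesssim\log(2s_Q)\lesssim J.
\]
All the seeds are obtained at total cost $O(J)$, by climbing the chain of cubes containing $0$ with Lemma~\ref{lem:moves}(a).

Apply Proposition~\ref{prop:fill} with $\theta=A'J^2$, where $A'$ is a large constant. The cost is $O(A'J)$. Every $x\in\cC$ lies in $Q^*$ for all $Q\in\cQ$, so the delivery satisfies $F_\bn\ge cA'J^2$ on $\cC$. In Lemma~\ref{lem:final} we have $\Lambda\lesssim J$. For $A'$ large, each ball therefore has local time less than $t$ with probability at most $e^{-cA'J}$. Since $|\cC|\le e^{CJ}$, we get $\Psi(\bn)\ge1/2$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:examples}]
Let $a\equiv t$, and put $\Gamma=\|G\1_K\|_\infty\ge1$. Taking $\nu=\1_K/\Gamma$ in~\eqref{eq:dual} gives
\begin{equation}\label{eq:lowE}
\cE(a)\ge\frac{|K|}\Gamma\,(t+\log\Gamma).
\end{equation}

Now suppose that $K$ is connected and contains $0$, and put $v=\log(|K|/|Y|)\ge0$. The test function $\sqrt{t+v}\,G\1_Y$ gives $\cE(a)\lesssim|Y|(t+v)$. Enumerate $Y$ in order of first visit along the contour of a spanning tree of $K$. Then $\sum_i\|y_i-y_{i-1}\|\le2|K|$, and concavity of the logarithm gives $\cL(K)\lesssim|Y|(1+v)$.

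If in addition $G\1_K\gtrsim\Gamma$ on $K$, then $\Gamma|Y|\lesssim\langle\1_K,G\1_Y\rangle\lesssim|K|$. The map $y\mapsto y(t+\log(|K|/y))$ is increasing on $(0,|K|]$. It follows that $\cE(a)+\cL(K)$ is of the order of the right-hand side of~\eqref{eq:lowE}. For the sets in (i) these assumptions hold, with $\Gamma$ of order $1$, $\log N$ and $N^{m-\alpha}$ respectively. Theorem~\ref{thm:main} gives (i).

For (ii), every set of $N$ sites has $\Gamma\lesssim N^{1-\alpha/d}$. The function $\Gamma\mapsto(1+\log\Gamma)/\Gamma$ is decreasing on $[1,\infty)$, so~\eqref{eq:lowE} gives the upper bound on the probability. Any subset of a cube of side $\lceil N^{1/d}\rceil$ at the origin gives the lower bound, by (i).

For (iii), a path to distance $N$ contains points $x_1,\dots,x_N$ with $\|x_i\|=i$. When $\alpha=1$ this set has $\Gamma\lesssim\log N$, and we use~\eqref{eq:lowE} again. A straight segment gives the matching bound, by (i).
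\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AH} D. R. Adams and L. I. Hedberg. \emph{Function Spaces and Potential Theory}. Springer, 1996.
\bibitem{AN} M. Aizenman and C. M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36 (1984).
\bibitem{AHJ} O. Angel, T. Hutchcroft and A. J\'arai. On the tail of the branching random walk local time. \emph{Probab. Theory Related Fields} 180 (2021).
\bibitem{AS1} A. Asselah and B. Schapira. Extracting subsets maximizing capacity and folding of random walks. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 56 (2023).
\bibitem{AS2} A. Asselah and B. Schapira. Time spent in a ball by a critical branching random walk. \emph{J. \'Ec. polytech. Math.} 11 (2024).
\bibitem{AS3} A. Asselah and B. Schapira. On the intersection of critical percolation clusters and other tree-like random graphs. arXiv:2411.19145.
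\bibitem{ASS} A. Asselah, B. Schapira and P. Sousi. Local times and capacity for transient branching random walks. \emph{Probab. Theory Related Fields} 194 (2026), 1443--1493.
\bibitem{Au} A. Aurillard. Recurrence and capacity of stable branching random walks. arXiv:2608.30668.
\bibitem{BDZ} E. Bolthausen, J.-D. Deuschel and O. Zeitouni. Entropic repulsion of the lattice free field. \emph{Comm. Math. Phys.} 170 (1995).
\bibitem{KV} N. J. Kalton and I. E. Verbitsky. Nonlinear equations and weighted norm inequalities. \emph{Trans. Amer. Math. Soc.} 351 (1999).
\bibitem{LL} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.
\bibitem{LJ} Y. Le Jan. Markov loops, complex free field and Eulerian circuits. \emph{J. Math. Soc. Japan} 67 (2015).
\bibitem{LN} A. K. Lerner and F. Nazarov. Intuitive dyadic calculus: the basics. \emph{Expo. Math.} 37 (2019).
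\bibitem{LP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{MV} V. G. Maz'ya and I. E. Verbitsky. Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers. \emph{Ark. Mat.} 33 (1995).
\bibitem{PZ} E. B. Procaccia and Y. Zhang. On covering paths with 3 dimensional random walk. \emph{Electron. Commun. Probab.} 23 (2018).
\bibitem{Sc} B. Schapira. High-dimensional critical percolation and critical branching random walks are intersection equivalent. arXiv:2610.37133.
\bibitem{St} R. P. Stanley. \emph{Enumerative Combinatorics}, Volume 2. Cambridge University Press, 1999.
\bibitem{Zhu} Q. Zhu. On the critical branching random walk I: branching capacity and visiting probability. \emph{Probab. Theory Related Fields} (2026).
\end{thebibliography}
\end{document}
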